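\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\s{\sigma}
\def\de{\delta}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\oW{\overline W}
\def\oV{\overline V}
\def\Wr{\operatorname{Wr}}
\def\re{\operatorname{Re}}

\title{Shape invariant potentials that are rational in the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the translationally shape invariant superpotentials $W(x,a)$ that are rational in $a$, with no assumption on the form of their dependence on $x$. Each of them is a Darboux transform of an Infeld--Hull superpotential or of a free one, and we list the transforms that occur. Besides the known families, the list contains extensions of the Eckart potential that exist only when twice the coupling constant is an integer. The proof lets the shift of the parameter act on the solutions of the Schr\"odinger equation, as in the difference Galois theory of linear differential equations.
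\end{abstract}

\section*{Introduction}

Many exactly solvable Schr\"odinger equations come in families whose neighbouring members are linked by an operator of order one. Write $\partial=\frac{d}{dx}$. The operator $\partial-\frac ax$ maps the solutions of
\[
-\psi''+\tfrac{a(a-1)}{x^2}\,\psi=\la\psi
\]
to the solutions of the same equation with $a+1$ in place of $a$. This is the contiguity relation for Bessel functions. The operator $\partial-\frac ax+\frac1a$ does the same for the potential $\frac{a(a-1)}{x^2}-\frac2x$, and one reads off from it the spectrum of the hydrogen atom.

In general, let $\s$ be the shift $a\mapsto a+1$ and let a prime denote the derivative in $x$. A function $W(x,a)$ is a \emph{shape invariant superpotential} if
\begin{equation}\label{eq:SI}
W^2+W'=\s(W^2-W')+R
\end{equation}
for some $R$ that depends only on $a$. Several parameters translated simultaneously reduce to this case, by restriction to a line in the direction of the translation. The condition is preserved by the changes
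\begin{equation}\label{eq:change}
W(x,a)\longmapsto \kappa\,W(\kappa x+x_0,\,a+a_0),\qquad \kappa\in\C^\times,\ x_0,a_0\in\C.
\end{equation}

The problem of finding the solutions of \eqref{eq:SI} goes back to the factorization method of Infeld and Hull \cite{IH}. It became a standard question of supersymmetric quantum mechanics after the work of Gendenshtein \cite{Gen}; see \cite{CKS}. Some condition on the dependence on $a$ is needed, because for $a\in\Z$ any sequence of Darboux transformations of any potential gives a solution.

Infeld and Hull found the solutions that are Laurent polynomials in $a$. Up to \eqref{eq:change}, the ones that depend on $x$ are the first six rows of the following table. The last row is the free family. Here $b\in\C$, $R=\s(\mu)-\mu$ and $V_0=W_0^2-W_0'+\mu$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|l}
\text{type}&W_0&\mu&V_0\\ \hline
\mathrm A&-a\coth x+b/\sinh x&-a^2&\bigl(a(a-1)+b^2-(2a-1)b\cosh x\bigr)/\sinh^2x\\
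\mathrm B&a+e^x&-a^2&e^{2x}+(2a-1)e^x\\
\mathrm C&-a/x+x&4a&a(a-1)/x^2+x^2+2a-1\\
\mathrm D&x&2a&x^2+2a-1\\
\mathrm E&-a\coth x+b/a,\ \ b\neq0&-a^2-b^2/a^2&a(a-1)/\sinh^2x-2b\coth x\\
\mathrm F&-a/x+b/a&-b^2/a^2&a(a-1)/x^2-2b/x\\
\mathrm O&w\in\C(a)&-w^2&0
\end{array}
\]
Types A to F are the P\"oschl--Teller, Morse, radial oscillator, harmonic oscillator, Eckart and Coulomb potentials. Further searches, as in \cite{CGK} and \cite{CR}, led back to this table. Bougie, Gangopadhyaya and Mallow \cite{BGM} reinstated Planck's constant and showed that the conventional superpotentials are the only ones that do not depend on it explicitly.

The table is nevertheless incomplete. Quesne \cite{Q08} found new solutions, and Odake and Sasaki \cite{OS09,OS11} found infinitely many, which deform types A and C. They are rational in $a$, with poles that move with $x$. To our knowledge it has remained open whether there are others. We answer this question for all $W$ that are rational in $a$. We do not treat transcendental dependence on $a$, or maps of the parameter other than a translation.

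\medskip

Let $\F$ be the field of meromorphic functions on a disc and $K=\F(a)$. For $W,W_0\in K$ put $D=\partial+W$ and $D^*=-\partial+W$, and define $D_0,D_0^*$ likewise. We call $W$ a \emph{covariant Darboux transform} of $W_0$ if there is a monic $P\in K[\partial]$ with
\[
D^*D\,P=P\,D_0^*D_0\qquad\text{and}\qquad D\,P=\s(P)\,D_0 .
\]

\begin{mainthm}\label{thm:main}
An element $W\in K$ is shape invariant if and only if, after a change \eqref{eq:change}, it is a covariant Darboux transform of one of the $W_0$ in the table.
\end{mainthm}

The transforms can be listed. Put $H_0=-\partial^2+V_0$, and let $P_m^{(\cdot,\cdot)}$ and $L_m^{(\cdot)}$ be the Jacobi and Laguerre polynomials.

\begin{mainthm}\label{thm:list}
Up to the changes \eqref{eq:change}, the shape invariant elements of $K$ are exactly the functions
\begin{equation}\label{eq:crum}
W=W_0-\Bigl(\log\frac{\s\bigl(\Wr(\varphi_1,\dots,\varphi_d)\bigr)}{\Wr(\varphi_1,\dots,\varphi_d)}\Bigr)',\qquad d\geq0,
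\end{equation}
where $\Wr$ is the Wronskian, $W_0$ is in the table, and the $\varphi_i$ are as follows.
\begin{enumerate}
\item In types {\rm B, D} and {\rm F}, $d=0$.
\item In type {\rm A} we take $|\re b|\leq\frac12$. The $\varphi_i$ have distinct eigenvalues and are chosen among the following eigenfunctions of $H_0$, where $m\geq0$:
\begin{align*}
&\sinh^{a-b}\tfrac x2\,\cosh^{1-a-b}\tfrac x2\;P_m^{(a-b-\frac12,\,\frac12-a-b)}(\cosh x),&&\text{eigenvalue }-(m+\tfrac12-b)^2,\\
&\sinh^{1-a+b}\tfrac x2\,\cosh^{a+b}\tfrac x2\;P_m^{(\frac12-a+b,\,a+b-\frac12)}(\cosh x),&&\text{eigenvalue }-(m+\tfrac12+b)^2.
\end{align*}
\item In type {\rm C}, the $\varphi_i$ are distinct and are chosen among $x^ae^{x^2/2}L_m^{(a-\frac12)}(-x^2)$ and $x^{1-a}e^{-x^2/2}L_m^{(\frac12-a)}(x^2)$, where $m\geq0$.
\item In type {\rm E}, consider the pairs $(m,n)$ of odd positive integers with $n^2-m^2=16b$. For each pair, $H_0\varphi=(2b-\frac{n^2}4)\varphi$ has, up to constant factors, exactly two solutions with $\varphi'/\varphi\in\C(a,e^x)$. The $\varphi_i$ are chosen among these, at most one for each pair. In particular $d=0$ unless $2b\in\Z$.
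\item In type {\rm O}, the $\varphi_i$ form a basis of a $\C(a)$-subspace $\cN$ of the span of the $x^je^{\kappa x}$ $(j\geq0$, $\kappa\in\C)$ such that $\partial^2\cN\subset\cN$ and $(\partial+w)\cN\subset\s(\cN)$.
\end{enumerate}
\end{mainthm}

Cases (ii) and (iii) are the multi-indexed potentials of \cite{OS11}. Case (v) consists of soliton and rational potentials of the Korteweg--de Vries hierarchy. We have not met case (iv) in the literature. The rational extensions of the Eckart potential in \cite{Q12} satisfy only a weaker, ``enlarged'' form of shape invariance. The simplest member of (iv) is given in Example~\ref{exa:eckart}.

\medskip

Our starting point is the difference Galois theory of Di Vizio, Hardouin and Wibmer \cite{DHW}. Their idea is to make the shift of a parameter part of the structure of the differential base field. The shift then acts on the constants and on the solutions, and one considers the symmetries that commute with it. A contiguity relation becomes a difference algebraic relation among solutions, as they illustrate with Bessel's equation. In \cite{DHW} the equation is given and the relations are sought. Here the relation is given and the equation is unknown. We use only the elementary part of their theory. The automorphisms of a $\s$-Picard--Vessiot extension determine $\mu$. Canonical local solutions satisfy difference equations of order one over the constants, and these restrict the singularities of the potential.

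Several other ideas are borrowed. The link between Darboux transformations and poles with trivial monodromy is due to Duistermaat and Gr\"unbaum \cite{DG}. It was used for other classifications in \cite{Obl} and \cite{GGM}, where the coefficients are rational in the independent variable from the outset. We also use the formal resolvent of Gelfand and Dikii \cite{GD}, Hirota's bilinear form of the dressing chain (for the chain, see \cite{VS}), Crum's formula \cite{Cru}, and the rigidity of hypergeometric equations. Shape invariance was studied by means of ordinary differential Galois theory in \cite{AMW}. The Bochner--Krall problem, recently solved by Castillo and Shapiro \cite{CS}, has an answer of a similar kind, but it starts from orthogonal polynomials, and we do not use it.

\medskip

The article is organized as follows. In Section~\ref{sec:poles} we locate the poles of $W$ as a function of $a$ and split the problem in two. Section~\ref{sec:bounded} treats the potentials that stay bounded as $a\to\infty$. For the others, Section~\ref{sec:galois} determines $\mu$, and Section~\ref{sec:local} shows that $W$ is rational in $x$ or in $e^x$. The two theorems are proved in Section~\ref{sec:class}. The appendix states the rigidity result that we need.

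\section{The shift of the parameter and the poles of the potential}\label{sec:poles}

In this section we set up the difference-differential framework and attach a tau function to $W$.

The field $K$ carries the derivation $\de=\frac d{dx}$ and the automorphism $\s$, which fixes $\F$. They commute, and $K^\de=\C(a)$. We put $\Delta=\s-1$. The spectral parameter $\la$ is an indeterminate with $\de\la=0$ and $\s\la=\la$. Unless we say otherwise, degrees refer to $a$. From now on $W\in K$ satisfies \eqref{eq:SI}, so that $R\in\C(a)$.

A monic irreducible $q\in\F[a]$ is a \emph{fixed} prime if $q'=0$, that is, if $q=a-a_1$ with $a_1\in\C$. Otherwise it is \emph{movable}. The derivation does not lower the order at a fixed prime, so logarithmic derivatives have no fixed poles. At a movable prime, $q'$ is a unit. The completion of $K$ there is $\Bbbk((t))$, where $t'=1$ and $\Bbbk$ is the field of $\de$-constants of the completion.

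\subsection{Fixed poles}

\begin{lemma}\label{lem:fixed}
There is $\mu\in\C(a)$ with $\Delta\mu=R$ such that $V=W^2-W'+\mu$ has no fixed pole. The polar parts of $W$ at the fixed primes have coefficients in $\C$.
\end{lemma}

\begin{proof}
Put $N=W^2-W'$ and suppose that $N'$ is regular at $a_1$. If $W$ has a pole at $a_1$ and $W'\neq0$, then $N'=2WW'-W''$ has the same order as $WW'$. So $W'$ is regular at $a_1$, and this is also true in the remaining cases. By \eqref{eq:SI}, $\s(N')=N'+2W''$ is regular at $a_1$, so $N'$ is regular at $a_1+1$. Since $N'$ is regular when $\re a_1\ll0$, neither $N'$ nor $W'$ has a fixed pole.

Hence the fixed polar parts of $N$ and $W$ have constant coefficients. Let $-\mu$ be the sum of those of $N$. Then $\Delta\mu-R=\Delta V-2W'$ lies in $\C(a)$ and has no poles. It is a polynomial, and we remove it by adding a polynomial to $\mu$.
\end{proof}

The function $\mu$ is unique up to an additive constant. With $H=-\partial^2+V$ we have
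\[
H=D^*D+\mu,\qquad \s(H)=DD^*+\mu,\qquad \Delta V=2W',\qquad \s(H)D=DH.
\]
The equation $H\psi=\la\psi$ is the system $\de Y=AY$, and $D$ acts on its solutions through the matrix $T$, where
\[
A=\begin{pmatrix}0&1\\V-\la&0\end{pmatrix},\qquad T=\begin{pmatrix}W&1\\V+W'-\la&W\end{pmatrix},\qquad\det T=\la-\mu .
\]
Thus $T$ maps solutions of $\de Y=AY$ to solutions of $\de Y=\s(A)Y$. In the language of \cite{DHW}, the system is $\s$-integrable.

Let $W_0$ be a second shape invariant element with the same $\mu$. An operator $P\in K[\partial]$ acts on the vectors $(\psi,\psi')$ with $H_0\psi=\la\psi$ through a matrix $G$ over $K[\la]$. The relation $HP=PH_0$ is equivalent to
\begin{equation}\label{eq:hor}
G'=AG-GA_0,
\end{equation}
and every solution of \eqref{eq:hor} over $K[\la]$ comes from such a $P$. The leading coefficient of $P$ is then in $\C(a)$. If $P$ is monic of order $d$, then $\chi=\det G$ is a monic polynomial of degree $d$ in $\la$ with $\chi'=0$. Using the adjugate of $G$, one sees that $P$ is a right factor of $\chi(H_0)$. The relation $DP=\s(P)D_0$ is equivalent to $TG=\s(G)T_0$, and it implies $\chi\in\C[\la]$.

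A matrix over $K[\la]$ is \emph{primitive} if its entries have no common factor.

\begin{lemma}\label{lem:content}
Let $G$ be primitive with $\det G\neq0$. If $\s(G)T_0=c\,TG$ with $c\in K(\la)$, then $c\in K$.
\end{lemma}

\begin{proof}
The greatest common divisor of the entries of $TG$ divides $\det T=\la-\mu$, and likewise for $\s(G)T_0$. So $c$ is an element of $K$ times a power of $\la-\mu$. But $c^2=\s(\det G)/\det G$ has degree $0$ in $\la$.
\end{proof}

\subsection{Movable poles and the tau function}

The next lemma holds with any differential field with constants $\C$ in place of $\F$.

\begin{lemma}\label{lem:movable}
At a movable prime, $V=\ell(\ell+1)t^{-2}+O(1)$ for an integer $\ell\geq0$. Moreover, $\de Y=AY$ has a matrix solution over $\Bbbk[\la]((t))$ whose determinant is a product of factors $\la-\s^j(\mu)$.
\end{lemma}

\begin{proof}
Both claims hold at the primes where $V$ is regular. The $\s$-orbit of a prime is infinite, so it suffices to pass from $V$ to $\s(V)$ at a given prime. Since $W^2-W'=V-\mu$, we have $W=r/t+O(1)$ with $r(r+1)=\ell(\ell+1)$. So $r\in\Z$ and $\s(V)=V+2W'=r(r-1)t^{-2}+O(1)$. Multiplying by $T$ gives the required matrix solution.
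\end{proof}

Let $\tau\in\F[a]$ be the product of the movable primes, each raised to the power $\ell(\ell+1)/2$. It is monic. Put $u=(\log(\s(\tau)/\tau))'$ and define $\oV,\oW$ by
\[
V=\oV-2(\log\tau)'',\qquad W=\oW-u .
\]
By the proof of Lemma~\ref{lem:movable}, $\oV$ and $\oW$ have no movable poles. By Lemma~\ref{lem:fixed},
\[
\oV\in\F[a],\qquad\oW=W_++\rho,\qquad W_+\in\F[a],\qquad\rho=\rho_1/a+O(a^{-2})\in\C(a),
\]
and $\Delta\oV=2W_+'$. With $Q=\oW^2-\oW'+\mu-\oV$, the definition of $V$ reads
\begin{equation}\label{eq:Q}
Q=2\oW u-u^2-u'-2(\log\tau)''.
\end{equation}
Equivalently, with $f=\s(\tau)$,
\begin{equation}\label{eq:bil}
f''\tau-2f'\tau'+f\tau''-2\oW(f'\tau-f\tau')+Qf\tau=0 .
\end{equation}
Since $\tau$ is monic, $(\log\tau)''=O(a^{-1})$ and $u=O(a^{-2})$. Write $\mu=\mu_++\mu_-$ with $\mu_+\in\C[a]$ and $\mu_-=O(a^{-1})$.

\begin{prop}\label{prop:dichotomy}
If $W_+'=0$, then $\deg V\leq0$. If $W_+'\neq0$, then $W_+=k_1a+k_0$ with $k_0,k_1\in\F$, and
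\begin{equation}\label{eq:VQ}
\oV=W_+^2-W_+'+2\rho_1k_1+\mu_+,\qquad Q=2k_1(a\rho-\rho_1)+2k_0\rho+\rho^2+\mu_- .
\end{equation}
In the second case, after a change \eqref{eq:change}, $W_+$ is one of
\[
-a\coth x+c/\sinh x,\qquad a+e^x,\qquad -a/x+x,\qquad x,\qquad -a/x\qquad(c\in\C).
\]
\end{prop}

\begin{proof}
If $W_+'=0$, then $\Delta\oV=0$ and $\oV\in\F$. Otherwise $m=\deg W'\geq0$. Suppose that $n=\deg W\geq2$. Then $V'=2WW'-W''$ has degree $n+m$, so $\Delta V'$ has degree $n+m-1>m$. This contradicts $\Delta V'=2W''$.

So $\deg\oW\leq1$, and $Q=O(a^{-1})$ by \eqref{eq:Q}. Hence $\oV$ is the polynomial part of $\oW^2-\oW'+\mu$, which gives \eqref{eq:VQ}. Comparing coefficients in $\Delta\oV=2W_+'$, we find that $k_1'-k_1^2$ and $k_0'-k_1k_0$ are constant. After a change of $x$, the first condition gives $k_1=-\coth x$, $-1/x$, $1$ or $0$. The second then says that $k_0$ is a linear combination of $k_1$ and, respectively, $1/\sinh x$, $x$ or $e^x$, or that $k_0$ is affine if $k_1=0$. A shift of $a$ and a further change of $x$ give the list.
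\end{proof}

\section{Potentials that are bounded in the parameter}\label{sec:bounded}

In this section we assume that $W_+'=0$. We show that the formal resolvent of $H$, which is compatible with $\s$, is algebraic in $\la$.

\begin{prop}\label{prop:bounded}
If $W_+'=0$, then $W$ is a covariant Darboux transform of some $w\in\C(a)$.
\end{prop}

\begin{proof}
Put $k^2=-\la$. The Riccati equation $g'+g^2=V-\la$ has unique solutions $g_\pm=\pm k+O(k^{-1})$ in $K((k^{-1}))$. Their coefficients are differential polynomials in $V$. By uniqueness,
\[
T\binom1{g_\pm}=(W+g_\pm)\binom1{\s(g_\pm)} .
\]
Let $J$ be the matrix with eigenvalues $\pm k$ on these two vectors. It has entries in $K((\la^{-1}))$, and
\[
J^2=-\la,\qquad J_{12}=\frac{2k}{g_+-g_-}=1+O(\la^{-1}),\qquad J'=AJ-JA,\qquad\s(J)T=TJ .
\]

\emph{Step 1: every traceless solution $X$ of $\s(X)T=TX$ over $K((\la^{-1}))$ is a multiple of $J$.} In the basis of eigenvectors, a non-zero off-diagonal entry $h$ of $X$ satisfies
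\[
\frac{\s(h)}h=\Bigl(\frac{W+g_+}{W+g_-}\Bigr)^{\pm1}=-1+O(k^{-1}).
\]
Its leading coefficient $h_0\in K$ then satisfies $\s(h_0)=-h_0$, which is impossible.

\emph{Step 2: a multiple of $J$ is polynomial in $\la$.} The coefficients of the series $J$ have degree $\leq0$ in $a$, and they have poles only at primes dividing $\tau$. The orders of these poles are bounded independently of the coefficient. Indeed, this holds at the primes where $V$ is regular, and it propagates along each orbit because $\s(J)=TJT^{-1}$ and $(\la-\mu)^{-1}$ has no movable poles.

So $\tau^eJ$, for some $e$, is a polynomial in $a$ with coefficients in $\F((\la^{-1}))$. For traceless matrices of this shape and of given degree, $\s(X)T=TX$ is a finite linear system over $\F(\la)$. It therefore has a non-zero solution over $\F(\la)$. By Step 1 there is a primitive matrix $\tilde J=cJ$ over $K[\la]$, and we normalize it so that $c=\la^d(1+O(\la^{-1}))$.

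We have $\tilde J'-A\tilde J+\tilde JA=(c'/c)\tilde J$. So $c'/c$ is a polynomial in $\la$ that is $O(\la^{-1})$, and $c'=0$. By Lemma~\ref{lem:content}, $\s(c)/c\in K$, and so $\s(c)=c$. Hence $\tilde J^2=-\la c^2$ is a polynomial $\Phi\in\C[\la]$ of odd degree, and $g_+\in K(\la,\sqrt\Phi)$.

\emph{Step 3: $\Phi$ is the product of a linear polynomial and a square.} Suppose that $\mu$ is not constant. At $\la=\mu$ the matrix $\tilde J$ preserves the line $\ker T$. So $\Phi(\mu)$ is a square in $K$, hence in $\C(a)$. By L\"uroth's theorem the curve $v^2=\Phi(\la)$ has genus $0$, as claimed.

If $\mu$ is constant, then $\deg W\leq0$ because $\deg V\leq0$. So $V$ tends to the constant $e_0=W_+^2+\mu$ as $a\to\infty$, and $J_{12}^2$ tends coefficientwise to $\la/(\la-e_0)$. The polynomial $\tilde J_{12}=cJ_{12}$ then tends to a polynomial $\Phi_1$ with $\Phi=(e_0-\la)\Phi_1^2$.

\emph{Step 4.} Add a constant to $\mu$ so that the linear factor of $\Phi$ is $\la$. Then $g_+\in K(k)$. By the Riccati equation, $g_+$ has no pole at a prime $q$ of $K[k]$ with $q'=0$. At any other prime $q$ where it has a pole, $g_+-q'/q$ is regular. Hence $g_+=k+p'/p$, where $p\in K[k]$ is monic and has no factor of positive degree in $\C(a)[k]$.

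Let $P\in K[\partial]$ be defined by $Pe^{kx}=p\,e^{kx}$. Then $HP=-P\partial^2$. The function $DPe^{kx}$ has logarithmic derivative $\s(g_+)$, so it is $\s(p)e^{kx}$ times an element of $\C(a,k)$. By the property of $p$ just noted, this element is a polynomial in $k$. It is monic of degree one, say $k+w$. Thus $DP=\s(P)(\partial+w)$. Finally, we apply $D^*DP=P(-\partial^2-\mu)$ to $e^{kx}$ and put $k=-w$. Since $p(-w)\neq0$, we get $\mu=-w^2$.
\end{proof}

\section{The $\s$-Galois group of the tau function}\label{sec:galois}

In this section and the next we assume that $W_+'\neq0$, and that $W_+$ is normalized as in Proposition~\ref{prop:dichotomy}. We put $z=e^x$ in the first two cases of that list and $z=x$ in the last three. Our aim here is to determine $\rho$ and $\mu$.

Write $\tau=\sum_{j=0}^N\tau_ja^{N-j}$ with $\tau_0=1$. Expand \eqref{eq:bil} at $a=\infty$, using \eqref{eq:VQ}. The coefficient of $a^{2N-j}$ gives
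\begin{equation}\label{eq:rec}
\tau_j''+jk_1\tau_j'=F_j\qquad(1\leq j\leq N).
\end{equation}
Here $F_j$ is a $\C$-linear combination of the products
\[
\tau_i''\tau_l,\quad\tau_i'\tau_l',\quad h\,\tau_i'\tau_l,\quad h\,\tau_i\tau_l\qquad(i,l<j,\ \ h\in\{1,k_0,k_1\}).
\]

\begin{prop}\label{prop:fixedpoint}
Equation \eqref{eq:bil} has a non-zero solution $\tau^*\in\C(z)[a]$.
\end{prop}

\begin{proof}
We have $k_1=-s'/s$ with $s=\sinh x$, $e^{-x}$, $x$ or $1$. So \eqref{eq:rec} reads $(s^{-j}\tau_j')'=s^{-j}F_j$. Products of iterated integrals are sums of iterated integrals. By induction, the $\tau_j$ are therefore $\C(z)$-linear combinations of iterated integrals of elements of $\C(z)$. These are entries of a fundamental matrix of a strictly triangular system. So, after shrinking the disc, the $\tau_j$ lie in the Picard--Vessiot ring of an extension $\F_1|\C(z)$ whose Galois group $\Gamma$ is unipotent (see \cite[Chapter 1]{vdPS}).

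The field $\F_1(a)$ is a $\s$-Picard--Vessiot extension of $\C(z,a)$ in the sense of \cite{DHW}. The group $\Gamma$ acts on it by automorphisms that commute with both $\de$ and $\s$. It therefore permutes the solutions of \eqref{eq:bil}.

The $\C$-span of the orbit $\Gamma\tau$ is a finite dimensional rational representation of $\Gamma$. Since \eqref{eq:bil} is homogeneous and quadratic, its solutions in this span define a non-empty projective variety that is stable under $\Gamma$. By Borel's fixed point theorem \cite[Theorem 10.4]{Bor}, some solution $\tau^*$ spans a stable line. A unipotent group has no non-trivial character, so $\tau^*$ is fixed. Its coefficients lie in $\F_1^\Gamma=\C(z)$.
\end{proof}

\begin{prop}\label{prop:mu}
After adding a constant to $\mu$, either $(\oW,\mu,\oV)$ is a row of the table of type {\rm A, B, C, D} or {\rm F}, or
\[
\oW=-a\coth x+\frac c{\sinh x}+\frac ba,\qquad\mu=-a^2-\frac{b^2}{a^2},\qquad b\neq0,\quad c\in\Z .
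\]
\end{prop}

In the last case we say that $W$ is of type E, and in the other cases we give $W$ the type of $\oW$.

\begin{proof}
The equation $\Delta\oV=2W_+'$ determines $\mu_+$ up to a constant, and gives the polynomial parts in the table. It remains to find $\rho$ and $\mu_-$. We use \eqref{eq:Q} with $\tau^*$ and $u^*=(\log(\s(\tau^*)/\tau^*))'$. Note that $\tau^*$ and $\s(\tau^*)$ have the same order at $z=0$ and at $z=\infty$.

Let $z=e^x$. Then $u^*$ and $(\log\tau^*)''$ vanish at $z=0$ and at $z=\infty$. If $k_1=-\coth x$, then $Q$ vanishes at both points. By \eqref{eq:VQ}, $\pm2(a\rho-\rho_1)+\rho^2+\mu_-=0$ for both signs. So $\rho=\rho_1/a$ and $\mu_-=-\rho^2$. If $\rho_1=0$ we are in type A. Otherwise put $b=\rho_1$, so that $Q=2bc/(a\sinh x)$. The residue of \eqref{eq:Q} at $a=0$ shows that $c/\sinh x$ is the value of $u^*$ at $a=0$. This value is the logarithmic derivative of a rational function of $z$, so $c\in\Z$.

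If $W_+=a+e^x$, then $Q$ is bounded at $z=\infty$, which gives $\rho=0$. It vanishes at $z=0$, which gives $\mu_-=0$.

Let $z=x$. Then $u^*$ and $(\log\tau^*)''$ are $O(x^{-2})$ at infinity. If $k_0=x$, then $Q=O(x^{-1})$, so $\rho=\mu_-=0$. If $W_+=-a/x$, then $Q=O(x^{-2})$, so $\rho=\rho_1/a$ and $\mu_-=-\rho^2$.
\end{proof}

\section{Local solutions}\label{sec:local}

In this section we show that $\tau$ is itself rational in $z$. The tool is the action of $\s$ on the canonical solutions at a singular point.

\subsection{The poles of $k_1$}

\begin{lemma}\label{lem:nolog}
Every branch of $\tau_j$ is holomorphic at every pole $x_0$ of $k_1$. If $\rho=0$, then $V$ is an even function of $x-x_0$.
\end{lemma}

\begin{proof}
Put $t=x-x_0$ and $L=\log t$. By \eqref{eq:rec}, the $\tau_j$ continue analytically along every path that avoids the poles of $k_1$. Fix a branch near $x_0$. Since $k_1=-1/t+O(t)$ and $k_0$ has at most a simple pole, induction on $j$ gives convergent expansions $\tau_j\in\C+\C t+t^2\,\C[[t]][L]$. Hence
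\[
W=-\frac\alpha t+\sum_{m\geq0}w_mt^m,\qquad V=\frac{\alpha(\alpha-1)}{t^2}+\sum_{m\geq1}v_mt^{m-2}.
\]
Here $w_m,v_m\in\C(a)[L]$, and their poles in $a$ lie in one finite set. We have $\alpha-a\in\C$, and $\alpha-a\in\Z$ if $\rho\neq0$, by Proposition~\ref{prop:mu}.

There is a unique formal solution $\psi=t^{1-\alpha}\sum_{j\geq0}c_jt^j$ of $H\psi=\la\psi$ with $c_0=1$ and $c_j\in\C(a)[\la,L]$. It is given by
\begin{equation}\label{eq:frob}
(j+\partial_L)(j+1-2\alpha+\partial_L)\,c_j=\sum_{m=1}^jv_mc_{j-m}-\la c_{j-2}.
\end{equation}
By uniqueness, $D\psi=(1-2\alpha)\s(\psi)$. So the vector $y=t^\alpha(\psi,\psi')$ satisfies
\begin{equation}\label{eq:transport}
\s(y)=\frac t{1-2\alpha}\,Ty .
\end{equation}

\emph{Upper bound for the poles of $y$.} For $a_1\in\C$, let $\cO$ be the local ring of $\C(\la,L)[a]$ at $a_1$. The prime element $a-a_1$ of $\cO[[t]]$ defines a valuation $\nu_{a_1}$ on the fraction field of $\cO[[t]]$. On the entries of $T$ it agrees with their order at $a_1$ in $K(\la)$.

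If $W$ is regular at $a_1$, then $T$ is integral with unit determinant. The only possible fixed pole of $W$ is a simple one at $a=0$, and there $aT\equiv\rho_1I$. For $\re a_1\ll0$, \eqref{eq:frob} shows that $y$ has entries in $\cO[[t]]$ and that $\nu_{a_1}(y)=0$. By \eqref{eq:transport}, when we pass from $a_1$ to $a_1+1$, the valuation of $y$ remains defined. It drops by one if $\alpha(a_1)=\frac12$ or if $a_1$ is the pole of $\rho$, and is unchanged otherwise.

Now let $n$ be a large integer and define $a_1$ by $2\alpha(a_1)=n+1$. The two possible drops occur in different classes modulo $\Z$. So the $c_j$ have at most simple poles at $a_1$. If $\rho=0$ and $n$ is odd, they have no pole there.

\emph{Lower bound.} Suppose that some $v_m$ depends on $L$, and take $m$ minimal. Let $l\geq1$ be its degree in $L$ and $v\in\C(a)$ its leading coefficient. Take $n\equiv m\pmod 2$ so large that $v(a_1)\neq0$. For $j<n$, the $c_j$ are regular at $a_1$.

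By \eqref{eq:frob}, $c_j$ has degree at most $j/2$ in $\la$, and $\partial_Lc_j$ has degree at most $(j-m)/2$. The coefficient of $\la^i$ in $c_{m+2i}$ has degree at most $l$ in $L$. At $a=a_1$, let $\beta_i$ be the coefficient of $\la^i$ in $c_{2i}$, and let $v\gamma_i$ be the coefficient of $\la^iL^l$ in $c_{m+2i}$. Then $\beta_0=1$, $\gamma_{-1}=0$ and
\[
2i(2i-n)\,\beta_i=-\beta_{i-1},\qquad(m+2i)(m+2i-n)\,\gamma_i=\beta_i-\gamma_{i-1}.
\]
So $\beta_i>0$ for $2i<n$, and $\gamma_i<0$ for $m+2i<n$.

Take $i=(n-m)/2$ and $j=n$. The coefficient of $\la^i$ on the right of \eqref{eq:frob} has degree $l$ in $L$. Its leading coefficient at $a_1$ is $v(\beta_i-\gamma_{i-1})\neq0$. The element $\pi=n+1-2\alpha$ has a simple zero at $a_1$, and $(\pi+\partial_L)^{-1}=\sum_{r\geq0}(-\partial_L)^r\pi^{-r-1}$. So $c_n$ has a pole of order $l+1\geq2$, a contradiction. Hence $(\log\tau)''$ is free of $L$, and so is $\tau$.

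Finally, let $\rho=0$, and suppose that $m$ is the least odd index with $v_m\neq0$. For odd $j$, $c_j$ has degree at most $(j-m)/2$ in $\la$. The same computation, with $l=0$ and $n$ odd, shows that $c_n$ has a pole at $a_1$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:exppoly}
If $z=x$, then $\tau_j\in\C[x]$. If $z=e^x$, then $\tau_j\in\C[x,z^{\pm1}]$.
\end{lemma}

\begin{proof}
If $k_1$ is constant, this follows directly from \eqref{eq:rec}. If $k_1=-1/x$, then \eqref{eq:rec} gives $\tau_j\in\C[x^{\pm1},\log x]$, and we apply Lemma~\ref{lem:nolog}.

Let $k_1=-\coth x$. The $\tau_j$ are entire by Lemma~\ref{lem:nolog}. Let $\Theta$ be the translation by $2\pi i$. By induction, a power of $\Theta-1$ kills $F_j$. A power of it also kills the solutions $1$ and $\int\sinh^jx\,dx$ of the homogeneous equation. So a power of $\Theta-1$ kills $\tau_j$, and $\tau_j$ is a polynomial in $x$ whose coefficients are holomorphic functions of $z\in\C^\times$. By \eqref{eq:rec}, $\tau_j$ grows at most exponentially in horizontal strips. Hence the coefficients are Laurent polynomials in $z$.
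\end{proof}

\subsection{The point $z=0$}

Let $z=e^x$. At $z=0$, the function $\oW$ has the value $p=a$ in types A and B, and $p=a+b/a$ in type E. The value of $\oV$ is $e_-=0$ and $e_-=2b$, respectively, and $Q$ vanishes. We put $\la=e_--\theta^2$. We shall use that $\Delta h$, for $h\in\C(a)$, is never asymptotic to a non-zero multiple of $1/a$.

\begin{lemma}\label{lem:jost}
We have $\tau\in\C[a,z^{\pm1}]$. The equation $H\psi=\la\psi$ has a unique solution $\psi_\theta\in z^\theta(1+z\,\C(a,\theta)[[z]])$, and
\begin{equation}\label{eq:jost}
D\psi_\theta=(p+\theta)\,\s(\psi_\theta).
\end{equation}
If $n\geq1$ and $\psi_\theta$ has a pole at $\theta=-n/2$, then $(p+\frac n2)/(p-\frac n2)=\s(h)/h$ for some $h\in\C(a)^\times$.
\end{lemma}

\begin{proof}
Write the coefficient of the lowest power of $z$ in $\tau$ as $h_0(x^r+h_1x^{r-1}+\cdots)$, with $h_i\in\C(a)$. In \eqref{eq:bil}, take the lowest power of $z$ and then the coefficient of $x^{2r-2}$. This gives $\Delta h_1=r/p$, so $r=0$. Hence $W=p+O(z)$ and $V=e_-+\sum_{m\geq1}v_mz^m$ with $v_m\in\C(a)[x]$.

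There is a unique solution $\psi_\theta=z^\theta\sum_{j\geq0}c_jz^j$ with $c_0=1$ and $c_j\in\C(a,\theta)[x]$, given by
\[
(j+\partial)(j+2\theta+\partial)\,c_j=\sum_{m=1}^jv_mc_{j-m}.
\]
Uniqueness gives \eqref{eq:jost}.

Put $\theta=-n/2+\epsilon$. The $c_j$ with $j<n$ are regular at $\epsilon=0$. Let $e\geq1$ be the order of the pole of $c_n$, if there is one. The later coefficients have poles of order at most $e$. Work over $\Lambda=\C(a)[\epsilon]/(\epsilon^e)$, where $z^\epsilon=\exp(\epsilon x)$ is a polynomial in $x$. Then $\epsilon^e\psi_\theta$ is a solution in $z^{-\theta}\Lambda[x][[z]]$. By the recursion, every solution in this space is a $\Lambda$-multiple of $\psi_{-\theta}$. So $\epsilon^e\psi_\theta=h\,\psi_{-\theta}$ with $h\in\Lambda^\times$. Applying $D$ gives
\[
\frac{\s(h)}h=\frac{p-\theta}{p+\theta}\quad\text{in }\Lambda .
\]
Setting $\epsilon=0$ proves the last claim. If $e\geq2$, the logarithmic derivative in $\epsilon$ shows that $-(p+\frac n2)^{-1}-(p-\frac n2)^{-1}$ lies in $\Delta\C(a)$. This is impossible, since it is asymptotic to $-2/a$. So all poles are simple.

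If $v_n$ were the first coefficient that depends on $x$, then $c_n$ would have a pole of order at least $2$ at $\theta=-n/2$. So no $v_m$ depends on $x$. Since $(m+\partial)^2$ is invertible on $\C(a)[x]$ for $m\geq1$, the same holds for the coefficients of $\tau$ as a Laurent polynomial in $z$.
\end{proof}

\section{The classification}\label{sec:class}

In this section we compare $W$ with a member of the table and prove the two theorems.

\subsection{Comparison with the Infeld--Hull families}

We keep the assumption $W_+'\neq0$. We now know that $W\in\C(a,z)$. Let $W_0$ be the entry of the table with the same type and the same $b$ as $\oW$. It has the same $\mu$ as $W$. Let $M$ and $M_0$ be the differential modules of $H-\la$ and $H_0-\la$, and let $C$ be an algebraic closure of $\C(a,\la)$.

Put $y=\cosh x$ in type A, $y=x^2$ in type C, and $y=z$ otherwise. By Lemma~\ref{lem:nolog}, both modules are defined over $C(y)$. We need one remark about types A and C. For $\la$ generic or complex, the Riccati equation of $H_0-\la$ has exactly two formal Laurent solutions at $x=0$, and both are odd. Hence a submodule of $M_0$ over $C(z)$ is defined over $C(y)$.

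\begin{prop}\label{prop:iso}
The module $M_0$ is irreducible over $C(z)$, and \eqref{eq:hor} has a non-zero solution over $\C(a,z,\la)$.
\end{prop}

\begin{proof}
As $\tau$ is monic in $a$, it vanishes identically at no complex value of $z$. At its zeros $M$ is formally trivial, by Lemma~\ref{lem:movable} applied to the field $\C(z)$. The difference $V-\oV=-2(\log\tau)''$ is holomorphic at the poles of $k_1$. It vanishes at $z=0,\infty$ if $z=e^x$, and it is $O(x^{-2})$ at infinity if $z=x$. So it changes neither the exponents nor the exponential parts.

\emph{Types other than {\rm E}.} Here $\oV=V_0$. The singularities of $M_0$ on the $y$-line are as in Proposition~\ref{prop:rigid}: case (i) for type A, case (ii) for types B, C and F, and case (iii) for type D. The differences of exponents at the regular singular points are not in $\C$. Every sum of exponents is transcendental over $\C(a)$, except in type F with $b=0$, where it lies in $\pm a+\Z$. So $M$ and $M_0$ are formally isomorphic everywhere, and Proposition~\ref{prop:rigid} shows that they are irreducible and isomorphic over $C(y)$. The solution of \eqref{eq:hor} descends to $\C(a,z,\la)$, because the equation is linear.

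\emph{Type {\rm E}.} There are four singular points, so rigidity does not apply directly. The exponents of both modules are $\pm\theta$ at $z=0$ and $\pm\eta$ at $z=\infty$, where
\[
\theta^2=2b-\la,\qquad\eta^2=\theta^2-4b .
\]
At $z=\pm1$ they are $a,1-a$ for $M_0$, and $a\mp c,\,1-a\pm c$ for $M$. Since $b\neq0$, both $\theta+\eta$ and $\theta-\eta$ are transcendental over $\C(a)$. So $M_0$ is irreducible.

We now specialize to $\theta=n/2$, where $n$ is odd and so large that $2\eta\notin\Z$. For $h\in\C(a)^\times$, let $[h]$ be the image of its divisor in the free abelian group on $\C/\Z$. Then $[\s(h)/h]=0$. The zeros of $p+\theta$ are $(-\theta\pm\eta)/2$, and those of $p-\theta$ are $(\theta\pm\eta)/2$. As $\theta$ and $\theta\pm\eta$ are not integers,
\begin{equation}\label{eq:class}
[p+\theta]\neq[p-\theta].
\end{equation}
By Lemma~\ref{lem:jost}, both $\psi_\theta$ and $\psi_{-\theta}$ are defined at this value, for $H$ as well as for $H_0$. So both specialized modules are scalar at $z=0$, with exponent $\frac12$. Since $c\in\Z$, they are formally isomorphic everywhere. No sum of exponents is an integer, since $2\eta\notin\Z$. By Proposition~\ref{prop:rigid}(i) they are irreducible and isomorphic. So the specialized equation \eqref{eq:hor} has a non-zero solution $G_n$ over $\C(a,z)$, unique up to a factor in $\C(a)$. In particular $\s(G_n)T_0=h\,TG_n$ with $h\in\C(a)^\times$.

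We claim that the poles of $G_n$ are bounded independently of $n$. Let $Y$ and $Y_0$ be the fundamental matrices at $z=0$ formed from $\psi_\theta$ and $\psi_{-\theta}$, and write $G_nY_0=YS$ with $S\in\mathrm{GL}_2(\C(a))$. By \eqref{eq:jost},
\[
\s(S)\begin{pmatrix}p+\theta&0\\0&p-\theta\end{pmatrix}=h\begin{pmatrix}p+\theta&0\\0&p-\theta\end{pmatrix}S .
\]
Taking determinants gives $[h]=0$. By \eqref{eq:class}, $S$ is then diagonal, and so $G_n$ is holomorphic at $z=0$. At $z=\infty$ and at $z=\pm1$ the two exponents differ modulo $\Z$, so the analogous matrix is automatically diagonal. Hence $G_n$ is holomorphic at $\infty$ and has poles of order at most $|c|+1$ at $\pm1$. At a zero of $\tau$ the order is at most $\ell+1$, with $\ell$ as in Lemma~\ref{lem:movable}. There are no other poles.

So all the $G_n$ lie in one finite dimensional $\C(a)$-space of matrices. On this space, \eqref{eq:hor} is a linear system whose coefficients are polynomials in $\la$. It has a non-zero solution for infinitely many values of $\la$, hence for generic $\la$.
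\end{proof}

In type A, let $\varphi$ be the first function of Theorem~\ref{thm:list}(ii) with $m=0$. The operator $\partial-\varphi'/\varphi$ intertwines the operators $H_0$ with parameters $b$ and $b-1$. So Proposition~\ref{prop:iso} remains true if we change the parameter of $W_0$ by an integer. From now on we take $|\re b|\leq\frac12$ in type A.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be a covariant transform of $W_0$, and put $H=D^*D+\mu$. Then
\[
\s(H)DP=\s(P)\s(H_0)D_0=\s(P)D_0H_0=DHP .
\]
So $\s(H)=DD^*+\mu$, which is \eqref{eq:SI}.

Conversely, let $W$ be shape invariant. By Proposition~\ref{prop:bounded} we may assume that $W_+'\neq0$. Let $G$ be the solution given by Proposition~\ref{prop:iso}. It is invertible and unique up to a factor in $\C(a,\la)$.

By \eqref{eq:hor}, the fractional ideal of $\C(a,z)[\la]$ generated by the entries of $G$ is stable under $\de$. So its monic generator is a $\de$-constant, and we may take $G$ primitive. We scale it so that the corresponding operator $P$ is monic. By uniqueness, $\s(G)T_0=h\,TG$ with $h\in\C(a,\la)$. By Lemma~\ref{lem:content}, $h\in\C(a)$. Thus $\s(P)D_0=h\,DP$, and $h=1$ because $P$ is monic.
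\end{proof}

\subsection{The list of transforms}

Let $W_0$ be of one of the types A to F. A \emph{seed} is a non-zero solution of $H_0\varphi=\ve\varphi$, with $\ve\in\C$, such that $g=\varphi'/\varphi\in\C(a,z)$. We identify proportional seeds.

\begin{lemma}\label{lem:seeds}
In type {\rm F} with $b=0$, the seeds are $x^a$ and $x^{1-a}$. In all other cases they are the functions described in Theorem~\ref{thm:list}{\rm(i)--(iv)}, and for each of them:
\begin{enumerate}
\item $D_0\varphi$ is a constant multiple of $\s(\varphi)$;
\item the equation $g_1'+2gg_1=-1$ has no solution $g_1\in\C(a,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A seed is the product of an exponential factor, powers at the finite singular points, and a polynomial in $y$. So the sum of its exponents is an integer. In types B and D, and in type F with $\ve\neq0$, every such sum lies in $\pm a+\C$, so there is no seed. In type F with $\ve=0$ and $b\neq0$, the equation $g'+g^2=V_0$ has no rational solution, since $V_0$ has a simple zero at infinity. The case $\ve=b=0$ is clear. In types A and C, the terms in $a$ cancel for exactly two choices of exponents. The polynomial factor then solves the Jacobi or the Laguerre equation, which gives the stated functions.

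In type E, $H_0$ is invariant under $z\mapsto-z$. If $g$ were invariant too, $\varphi$ would have the same exponent at $z=1$ and at $z=-1$, and the sum of the exponents would lie in $\pm2a+\C$. So $g$ is not invariant. At $z=0$, write $\varphi=z^{\theta}(h_0+h_1)$, where $h_0$ is an even and $h_1$ an odd power series, with $h_0(0)=1$. Both $z^\theta h_0$ and $z^\theta h_1$ are non-zero solutions. So $\theta=-n/2$ with $n$ odd and positive, and $h_1$ has order exactly $n$. In the same way the exponents at infinity are $\pm m/2$ with $m$ odd. Hence $\ve=2b-n^2/4$ and $n^2-m^2=16b$.

Conversely, assume these relations. Then the monodromy at $z=0$ and at $z=\infty$ is $-1$. So the monodromy group is generated by $-1$ and the monodromy at $z=1$, which has distinct eigenvalues. The equation is Fuchsian, so there are exactly two seeds, namely the solutions with exponents $a$ and $1-a$ at $z=1$.

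For (i), note that $D_0\varphi\neq0$ because $\mu$ is not constant. Both $D_0\varphi$ and $\s(\varphi)$ solve $\s(H_0)\psi=\ve\psi$, and their exponents at $x=0$ agree modulo $\Z$. So they are proportional.

The equation in (ii) says that $(g_1\varphi^2)'=-\varphi^2$. In type E this is impossible, because $\varphi^2=z^{-n}(h_0+h_1)^2$ has a non-zero constant term. In types A and C we may replace $g_1$ by its odd part and work on the $y$-line. There $\varphi^2dx$ is a constant multiple of the square of a Jacobi or Laguerre polynomial times its weight. If this form were exact, its integral over a Pochhammer or Hankel contour would vanish for generic $a$. So would the analytic continuation of the squared norm of the polynomial. By \cite[(4.3.3) and (5.1.1)]{Sze}, the only factor of that norm that could vanish is $1/\bigl((2m+1\mp2b)\Gamma(m+1\mp2b)\bigr)$, in type A. It is non-zero for $|\re b|\leq\frac12$.
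\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $W$ be shape invariant, and let $P$, $G$ and $\chi=\det G\in\C[\la]$ be as in the proof of Theorem~\ref{thm:main} or of Proposition~\ref{prop:bounded}. If $\varphi_1,\dots,\varphi_d$ is a basis of $\ker P$, then $P=\partial^d-(\log\Wr(\varphi_1,\dots,\varphi_d))'\partial^{d-1}+\cdots$. Comparing the second coefficients in $DP=\s(P)D_0$ gives \eqref{eq:crum}. So we have to describe $\ker P$.

In type O, $P$ is a right factor of $\chi(-\partial^2)$. So $\cN=\ker P$ is a $\C(a)$-space of exponential polynomials, of dimension $d$. The two relations satisfied by $P$ give the two conditions in (v).

In the other types $G$ is primitive, with entries in $\C(a,z)[\la]$. For each root $\ve$ of $\chi$, the kernel of $G$ at $\la=\ve$ is a $\de$-stable line. It gives a seed in $\ker P$.

In type F with $b=0$, this seed is $x^a$ or $x^{1-a}$. Removing the corresponding right factor of $P$ replaces $a$ by $a\pm1$ in $V_0$. By induction on $d$, $V$ has no movable pole. So $\tau=1$ and $W=\oW=W_0$.

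In the remaining cases, suppose that $\ve$ is a multiple root. Then the kernel of $G$ modulo $(\la-\ve)^2$ is free of rank one and stable under $\de$. It is spanned by a vector $(1,\,g+(\la-\ve)g_1)$, and the Riccati equation gives $g_1'+2gg_1=-1$. This contradicts Lemma~\ref{lem:seeds}(ii). So $\chi$ has $d$ distinct roots, and $\ker P$ is spanned by seeds with distinct eigenvalues.

Conversely, take $\varphi_1,\dots,\varphi_d$ as in the theorem, and let $P\in K[\partial]$ be the monic operator whose kernel they span. This kernel is stable under $H_0$, so $PH_0=HP$ for some $H=-\partial^2+V$. By Lemma~\ref{lem:seeds}(i), or by assumption in type O, the operator $\s(P)D_0$ vanishes on it. So $\s(P)D_0=DP$, where $D=\partial+W$ and $W$ is given by \eqref{eq:crum}. As in the proof of Theorem~\ref{thm:main}, $\s(H)D=DH$. This means that $V-W^2+W'\in\C(a)$ and $\Delta V=2W'$, which gives \eqref{eq:SI}.
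\end{proof}

\begin{exa}\label{exa:eckart}
In type E with $b=\frac12$, the only pair is $(m,n)=(1,3)$. One of the two seeds is
\[
\varphi=\tanh^a\tfrac x2\,\cosh\tfrac x2\,\bigl(2a-1+e^{-x}\bigr),\qquad\ve=-\tfrac54 .
\]
It gives the superpotential
\[
W=-a\coth x-\frac1{\sinh x}+\frac1{2a}+\frac1{(2a+1)e^x+1}-\frac1{(2a-1)e^x+1},
\]
which satisfies \eqref{eq:SI} with $R=\Delta\bigl(-a^2-\frac1{4a^2}\bigr)$. It is real and regular for $x>0$ and $a\geq\frac12$. The terms $1/\sinh x$ and $1/a$ occur in it together, which never happens in the Infeld--Hull table.
\end{exa}

\appendix
\section{Appendix: Rigidity in rank two}

Let $C$ be a field isomorphic to $\C$, for instance an algebraic closure of $\C(a,\la)$ or of $\C(a)$. Consider a differential module $M$ of rank two over $C(y)$. We assume that at every point of the projective line it has a basis of formal solutions $e^{q_i}t^{e_i}h_i$, $i=1,2$. Here $t$ is a local coordinate, $q_i\in t^{-1}C[t^{-1}]$, and $h_i$ has entries in $C((t))$. The classes of the $e_i$ modulo $\Z$ are the \emph{exponents}.

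We call the point \emph{scalar} if $q_1=q_2$ and $e_1-e_2\in\Z$. We call it \emph{regular singular} if $q_1=q_2$ and $e_1-e_2\notin\Z$. It is \emph{irregular of degree $r$} if $q_1-q_2$ has degree $r\geq1$ in $t^{-1}$. A \emph{sum of exponents} is obtained by choosing one exponent at each point and adding them.

\begin{prop}\label{prop:rigid}
Let $M$ and $M_0$ be such modules, formally isomorphic at every point. Assume that no sum of exponents is an integer, and that the non-scalar points are
\begin{enumerate}
\item three regular singular points, or
\item one regular singular point and one irregular point of degree $1$, or
\item one irregular point of degree $2$.
\end{enumerate}
Then $M$ and $M_0$ are irreducible and isomorphic.
\end{prop}

\begin{proof}
By the residue theorem, a submodule of rank one would give an integral sum of exponents. So both modules are irreducible.

Their index of rigidity is $8$ plus a sum of local terms. The term at a point is the dimension of the space of formal endomorphisms, minus $4$, minus the irregularity of the module of endomorphisms. It equals $0$ at a scalar point, $-2$ at a regular singular point, and $-2-2r$ at an irregular point of degree $r$. So the index is $2$ in all three cases. By a theorem of Bloch and Esnault \cite[Theorem 4.7]{BE}, an irreducible connection with index of rigidity $2$ is isomorphic to every irreducible connection that is formally isomorphic to it at all points.
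\end{proof}

Case (i) is Riemann's characterization of the hypergeometric equation. The argument with the index of rigidity is due to Katz \cite{Kat} in the regular singular case.

\end{document}
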